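# A SHORT PROOF OF THE CARNE–VAROPOULOS BOUNDS FOR CENTERED RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Mathieu proved Gaussian upper bounds for nonreversible Markov chains whose transitions split into cycles of bounded length. We give a short, self-contained proof of his theorem, including the version with a polynomial prefactor. The chain is conditioned on its endpoints and read in both directions of time. The constants are explicit, and no lower bound on the centering measure is needed for the version with a prefactor.

**1. Introduction.** Consider an irreducible Markov chain $X$ on a countable set $V$, with transition kernel $q$, and write $q^t(x,y)=\mathbb P[X_t=y\mid X_0=x]$.

We give a new proof of the main result of Mathieu's paper [10], namely his Theorems 2.8 and 2.10. These appear below as Corollary 2.3 and Theorem 2.2. The proof consists of two lemmas and is contained in Section 2.2. In Section 2.3 we sharpen the constants, and in Section 3 we specialize to groups.

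*The Carne–Varopoulos bound.* Let $d$ be the graph distance induced by the transitions of $X$. When $X$ is reversible for a measure $m$, the inequality of Varopoulos [14] and Carne [1] reads

$$q^t(x,y)\le 2\sqrt{\frac{m(y)}{m(x)}}\;e^{-d^2(x,y)/(2t)}. \tag{1}$$

Often one also knows a uniform estimate: for some $C_1>0$ and $\nu\ge0$,

$$q^t(x,y)\le C_1\,m(y)\,t^{-\nu}\qquad\text{for all }x,y\in V,\ t\ge1. \tag{2}$$

Hebisch and Saloff-Coste [5] showed, for symmetric chains, that the two kinds of decay can be combined:

$$q^t(x,y)\le C\,m(y)\,t^{-\nu}\,e^{-d^2(x,y)/(Ct)}. \tag{3}$$

*Centered chains.* Mathieu calls $X$ centered if the flow $m(x)q(x,y)$ is a superposition of oriented cycles of bounded length. He proves that (2) implies (3) for such chains, provided $\inf m>0$. His proof first estimates an exponentially weighted Dirichlet form. The symmetric part is taken from Lemma 14.14 of [15], and the antisymmetric part is controlled by a Poincaré inequality on each cycle. For the passage from this estimate to (3), he refers to the operator-norm argument of [5], as presented in Theorem 14.12 of [15].

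Our argument replaces both stages. It uses no Dirichlet form and no operator norm. Besides the Markov property, it needs only the inequalities of Jensen and Cauchy–Schwarz and Hoeffding's lemma.

*The method.* A cycle enters a vertex as often as it leaves it. Hence the cycle being followed at a given vertex has the same law for the chain and for its time reversal. This allows us to bound the distance traveled by a forward martingale plus a backward martingale plus a constant (Lemma 2.4).

Next, write $q^t(x,y)=C_1m(y)t^{-\nu}e^{-H}$ and condition the chain to go from $x$ to $y$ in $t$ steps. We show that each martingale then has mean at most of order $\sqrt{t(H+1)}$ (Lemma 2.5). So $H+1$ is at least of order $d^2(x,y)/t$, which is (3).

*An example.* Take a locally finite, connected, oriented graph whose edges are partitioned into oriented triangles. Let the walker leave $x$ along a uniformly chosen outgoing edge, and let $m(x)$ be the number of such edges. The triangle through which the chain leaves $x$ is uniform among the triangles containing $x$, and the same is true for the reversed chain. This is the symmetry that replaces reversibility in our proof. For this walk, Proposition 2.6 gives (1) with the factor $e$ in place of $2$.

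*Further references.* The closest earlier argument is due to Peyre [13]. He proved (1) for reversible chains, with $\sqrt e$ in place of $2$, by comparing the drifts of the conditioned chain on its way out and on its way back. We follow his scheme. Our additions are the averaging over cycles in Lemma 2.4 and the treatment of the factor $t^{-\nu}$ in Lemma 2.5.

Forward–backward martingale decompositions go back to Lyons and Zheng [7], who also studied them for conditioned diffusions [8]. See [11] for reversible chains and [16] for stationary nonreversible processes. Inequality (11) below is a standard entropy estimate, in the spirit of Marton [9]. The way we combine it with (2) resembles Nash's moment bound [12], where a uniform estimate on the kernel controls an entropy and thereby a mean displacement.

Other analytic routes to Gaussian bounds are developed in [2] for reversible chains and in [4] for centered walks on groups. Mathieu's theorem is applied to random environments in [3]. We know of no earlier proof of it in full generality other than the original one.

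## 2. Gaussian bounds on centered graphs.

2.1. *Definitions.* We assume that $V$ has at least two points. An *edge* is a pair $(u,v)$ with $q(u,v)>0$. The distance $d$ is the graph distance obtained by forgetting the orientation of the edges. A *path* is a sequence $(x_0,\dots,x_k)$ such that every $(x_{j-1},x_j)$ is an edge. It is a *cycle* of length $k$ if $x_k=x_0$.

DEFINITION 2.1 ([10]). Let $m:V\to[0,\infty)$ be not identically zero. The chain $X$ is *centered* for $m$ if there are countably many cycles $\gamma_i$, with lengths bounded by an integer $C_0$, and weights $w_i>0$ such that

$$m(u)q(u,v)=\sum_i w_iN_i(u,v)\qquad\text{for all }u,v\in V. \tag{4}$$

Here $N_i(u,v)$ is the number of times $\gamma_i$ crosses the edge $(u,v)$.

The definition in [10] is the case where the $N_i$ only take the values $0$ and $1$. We do not need this restriction.

Since $\gamma_i$ is closed,

$$\sum_vN_i(u,v)=\sum_vN_i(v,u)\qquad\text{for all }u\in V. \tag{5}$$

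By (4) and (5), $m(u)=\sum_vm(v)q(v,u)$. Thus $m$ is invariant, and irreducibility makes it positive everywhere. It follows that $q_*(u,v)=m(v)q(v,u)/m(u)$ is a Markov kernel. We denote the corresponding chain by $X^*$. Along any path,

$$m(x_0)\prod_{j=1}^tq(x_{j-1},x_j)=m(x_t)\prod_{j=1}^tq_*(x_j,x_{j-1}). \tag{6}$$

Summing over paths gives $m(x)q^t(x,y)=m(y)q_*^t(y,x)$. Moreover, (6) shows that if $X$ is conditioned on $X_0=x$, $X_t=y$, then $(X_t,\dots,X_0)$ has the law of $(X^*_0,\dots,X^*_t)$ conditioned on $X^*_0=y$, $X^*_t=x$.

Set $D=\lfloor C_0/2\rfloor$. Any two points of the same $\gamma_i$ are within distance $D$. Also $D\ge1$, because some edge joins two distinct points.

THEOREM 2.2. *Let $X$ be centered for $m$, and assume* (2). *Then, for all $x,y\in V$ and $t\ge1$,*

$$q^t(x,y)\le e^{2\nu+3/2}\,C_1\,m(y)\,t^{-\nu}\exp\Big(-\frac{d^2(x,y)}{C_0^2\,t}\Big). \tag{7}$$

Thus (3) holds with $C=\max(C_0^2,\,e^{2\nu+3/2}C_1)$. This is Theorem 2.10 of [10], where the exponent $\nu$ is written $d/2$, without the assumption $\inf m>0$.

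If $\varepsilon=\inf m>0$, then (2) holds trivially with $\nu=0$ and $C_1=1/\varepsilon$. We therefore also obtain Theorem 2.8 of [10]:

COROLLARY 2.3. *Let $X$ be centered for $m$, with $\varepsilon=\inf m>0$. Then, for all $x,y\in V$ and $t\ge1$,*

$$q^t(x,y)\le \frac{e^{3/2}}{\varepsilon}\,m(y)\exp\Big(-\frac{d^2(x,y)}{C_0^2\,t}\Big).$$

2.2. *Proof of Theorem* 2.2.

*Two martingales.* Let $p$ be a Markov kernel on $V$, and let $\xi$ be a real function on the pairs $(u,v)$ with $p(u,v)>0$. We call $\xi$ an *increment for $p$ of width $D$* if, for each $u$, the function $\xi(u,\cdot)$ has mean zero under $p(u,\cdot)$ and takes its values in an interval of length $D$. In particular $|\xi|\le D$.

LEMMA 2.4. *Fix $x\in V$. There are increments $\xi$ for $q$ and $\xi^*$ for $q_*$, both of width $D$, such that every path $(x_0,\dots,x_t)$ with $x_0=x$ satisfies*

$$d(x,x_t)\le D+\sum_{j=1}^t\xi(x_{j-1},x_j)+\sum_{j=1}^t\xi^*(x_j,x_{j-1}). \tag{8}$$

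PROOF. Let $b_i=\min_{z\in\gamma_i}d(x,z)$. If $\gamma_i$ visits $u$, then $b_i$ lies in the interval $I_u=[d(x,u)-D,\;d(x,u)]$. For each edge $(u,v)$, define

$$c(u,v)=\frac1{m(u)q(u,v)}\sum_iw_iN_i(u,v)\,b_i .$$

By (4), this is an average of the $b_i$ over cycles that visit both $u$ and $v$. Hence $c(u,v)\in I_u\cap I_v$.

Multiply (5) by $w_ib_i/m(u)$ and sum over $i$. All terms are nonnegative, and we get

$$\sum_vq(u,v)\,c(u,v)=\sum_vq_*(u,v)\,c(v,u).$$

Call this common value $\phi(u)$; it lies in $I_u$. The functions

$$\xi(u,v)=c(u,v)-\phi(u),\qquad \xi^*(v,u)=\phi(v)-c(u,v)$$

are then increments of width $D$, for $q$ and $q_*$ respectively. Since $\xi(u,v)+\xi^*(v,u)=\phi(v)-\phi(u)$, the two sums in (8) add up to $\phi(x_t)-\phi(x)$. Finally, $\phi(x_t)\ge d(x,x_t)-D$ and $\phi(x)\le0$. □

*The conditioned chain.* We use Hoeffding's lemma [6]: if $W$ has mean zero and takes its values in an interval of length $2$, then $\mathbb E[e^{aW}]\le e^{a^2/2}$ for all real $a$. (The function $a\mapsto\log\mathbb E[e^{aW}]$ and its derivative vanish at $0$. Its second derivative is the variance of a law on that interval, so it is at most $1$.)

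The next lemma holds for an arbitrary Markov kernel.

LEMMA 2.5. *Let $Y$ be a Markov chain with kernel $p$ started at $x$, and let $\xi$ be an increment for $p$ of width $D$. Let $t\ge1$ and $p^t(x,y)>0$. Assume that, for some $H,\nu\ge0$,*

$$p^n(z,y)\le e^H\,(t/n)^\nu\,p^t(x,y)\qquad\text{for all }z\in V,\ 1\le n\le t. \tag{9}$$

*Then*

$$\mathbb E\Big[\sum_{j=1}^t\xi(Y_{j-1},Y_j)\;\Big|\;Y_t=y\Big]\le D+D\sqrt{t(H+2\nu)}. \tag{10}$$

PROOF. After multiplying $\xi$ by $2/D$, we may assume that the width is $2$. Put

$$\xi_j=\xi(Y_{j-1},Y_j),\qquad a_j=\mathbb E[\xi_j\mid Y_t=y],\qquad Z_k=\exp\sum_{j=1}^k\Big(a_j\xi_j-\frac{a_j^2}{2}\Big).$$

The $a_j$ are constants. Hoeffding's lemma, applied at each step conditionally on the past, gives $\mathbb E[Z_k]\le1$. For $0\le n\le t$, Jensen's inequality and the Markov property at time $t-n$ yield

$$\exp\Big(\frac12\sum_{j=1}^{t-n}a_j^2\Big)\le\mathbb E[Z_{t-n}\mid Y_t=y]=\frac{\mathbb E[Z_{t-n}\,p^n(Y_{t-n},y)]}{p^t(x,y)}\le\frac{\sup_zp^n(z,y)}{p^t(x,y)}. \tag{11}$$

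Let $s\in(0,1)$ and choose $n=\lceil s^2t\rceil$. Then $1\le n\le t$ and $t/n\le s^{-2}$. Also, $j\le t-n$ if and only if $s\le\sqrt{1-j/t}$. So (9) and (11) give

$$\sum_{j=1}^{t-1}a_j^2\;\mathbf 1_{\{s\le\sqrt{1-j/t}\}}\le2H+4\nu\log(1/s).$$

Integrating over $s\in(0,1)$, we find

$$\sum_{j=1}^{t-1}a_j^2\sqrt{1-j/t}\le2H+4\nu. \tag{12}$$

On the other hand, $\sum_{j=1}^{t-1}(1-j/t)^{-1/2}=\sum_{n=1}^{t-1}\sqrt{t/n}\le2t$. The Cauchy–Schwarz inequality now gives $\sum_{j=1}^{t-1}a_j\le2\sqrt{t(H+2\nu)}$. Since $a_t\le2$, this proves (10). □

PROOF OF THEOREM 2.2. Let $\rho=d(x,y)$. We may assume that $q^t(x,y)>0$, so that $\rho\le t$. Define $H\ge0$ by

$$q^t(x,y)=C_1m(y)\,t^{-\nu}e^{-H}.$$

By (2), the kernel $q$ satisfies (9). By (2) and (6),

$$q_*^n(z,x)\le C_1m(x)\,n^{-\nu}\qquad\text{and}\qquad q_*^t(y,x)=C_1m(x)\,t^{-\nu}e^{-H}.$$

So $q_*$ also satisfies (9), with the same $H$ and with the roles of $x$ and $y$ exchanged.

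Take the expectation of (8) for the chain $X$ conditioned on $X_0=x$, $X_t=y$. Lemma 2.5 applied to $X$ bounds the mean of the first sum. After reversing time, Lemma 2.5 applied to $X^*$ bounds the mean of the second. Therefore

$$\rho\le3D+2D\sqrt{t(H+2\nu)}.$$

Since $(\rho-3D)_+^2\ge\rho^2-6D\rho\ge\rho^2-6Dt$, we conclude that

$$H+2\nu\ge\frac{\rho^2}{4D^2t}-\frac3{2D}\ge\frac{\rho^2}{C_0^2\,t}-\frac32 .$$

This is (7). □

2.3. *Sharper constants.* The proof of Theorem 2.2 is complete. Other choices of $n$ in (11) improve the Gaussian exponent.

PROPOSITION 2.6. *Let $X$ be centered for $m$, and let $x,y\in V$ and $t\ge1$.*

(i) *Without any further assumption,*

$$q^t(x,y)\le e\,\sqrt{\frac{m(y)}{m(x)}}\;\exp\Big(-\frac{d^2(x,y)}{2D^2t}\Big).$$

(ii) *If* (2) *holds, then for every $\alpha\in(0,1)$,*

$$q^t(x,y)\le e^{3+\nu/\alpha}\,C_1m(y)\,t^{-\nu}\exp\Big(-(1-\alpha)\frac{d^2(x,y)}{2D^2t}\Big).$$

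PROOF. As before, assume that $q^t(x,y)>0$ and let $\rho=d(x,y)\le t$.

(i) Inequality (11) does not use (9). With $n=0$ it gives $\sum_{j=1}^ta_j^2\le-2\log p^t(x,y)$. By Cauchy–Schwarz, the left side of (10) is at most $\frac D2\sqrt{-2t\log p^t(x,y)}$. Set $A=-\log q^t(x,y)$ and $A^*=-\log q_*^t(y,x)$. Taking the conditional expectation of (8), we get

$$\rho-D\le\frac D2\sqrt{2t}\,\big(\sqrt A+\sqrt{A^*}\big)\le D\sqrt{t(A+A^*)}.$$

Since $(\rho-D)_+^2\ge\rho^2-2Dt$, it follows that $(A+A^*)/2\ge\rho^2/(2D^2t)-1$. By (6), $e^{-(A+A^*)/2}=q^t(x,y)\sqrt{m(x)/m(y)}$, and the claim follows.

(ii) In the proof of Lemma 2.5, choose $n=\lceil s^{1/\alpha}t\rceil$. Then (12) becomes

$$\sum_{j=1}^{t-1}a_j^2\,(1-j/t)^\alpha\le2(H+\nu/\alpha),$$

while $\sum_{j=1}^{t-1}(1-j/t)^{-\alpha}\le t/(1-\alpha)$. The proof of Theorem 2.2 now gives

$$\rho\le3D+D\sqrt{2t(H+\nu/\alpha)/(1-\alpha)}.$$

Hence $H+\nu/\alpha\ge(1-\alpha)\rho^2/(2D^2t)-3$. □

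A reversible chain is centered with $C_0=2$, so that $D=1$. In that case (i) recovers (1) up to the numerical factor.

## 3. Random walks on groups.

Let $V$ be an infinite group, generated as a semigroup by $g_1,\dots,g_K$. Let $\mu$ be the law of $g_U$, with $U$ uniform on $\{1,\dots,K\}$. Let $X$ be the walk with kernel $q(u,v)=\mu(u^{-1}v)$ started at the identity $id$, and let $\mu^t$ be the law of $X_t$. By subadditivity, the speed and the entropy

$$L=\lim_{t\to\infty}\frac1t\,\mathbb E[d(id,X_t)],\qquad h=\lim_{t\to\infty}-\frac1t\,\mathbb E[\log\mu^t(X_t)]$$

are well defined. The next statement puts explicit constants into the Gaussian bound of Proposition 3.1 of [10] and into Proposition 3.11 there. Its hypothesis is Mathieu's condition (C1).

PROPOSITION 3.1. *Assume that, for some $r\ge1$, the identity is a product $g_{\sigma(1)}\cdots g_{\sigma(rK)}$ in which every index occurs exactly $r$ times. Then, for all $x\in V$ and $t\ge1$,*

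$$\mu^t(x)\le\exp\Big(1-\frac{2\,d^2(id,x)}{r^2K^2\,t}\Big).$$

*Moreover, $2L^2\le r^2K^2h$.*

PROOF. As in [10], the partial products of the given word form a cycle of length $rK$. Its left translates cross the edge $(u,v)$ a total of $rK\mu(u^{-1}v)$ times. Giving each translate the weight $1/(rK)$, we obtain (4) with $m\equiv1$ and $C_0=rK$. The first bound is then Proposition 2.6(i).

Evaluate this bound at $x=X_t$, take logarithms and expectations, and apply Jensen's inequality:

$$-\mathbb E[\log\mu^t(X_t)]\ge\frac{2\,\big(\mathbb E[d(id,X_t)]\big)^2}{r^2K^2\,t}-1.$$

Dividing by $t$ and letting $t\to\infty$ gives the second bound. □
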